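\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tie}{\operatorname{Tie}}
\newcommand{\tv}{\operatorname{tv}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tsep}{t_{\mathrm{sep}}}

\title{Cutoff for shuffles in Solomon's descent algebra}
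\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The face monoid of the braid arrangement is a left regular band with an action of the symmetric group, and each probability vector in its \textit{invariant subalgebra} is a method of shuffling $n$ cards. We give a formula for the total variation mixing time of \textit{every} such shuffle, with an explicit error term. No assumption is made on the number or sizes of the piles, or on how their law varies with $n$.

We deduce a necessary and sufficient condition for \textit{cutoff}, which is the same for total variation and for separation. The condition and the cutoff time depend only on the image of the shuffle in the semisimple quotient of the algebra. For biased riffle shuffles, the formula locates the mixing time to within $O(\log\log n)$ steps.
\end{abstract}

\tableofcontents

\section{Introduction}

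\subsection{Historical context}

\subsubsection{LRBs and card shuffling}
Left regular bands (\textbf{LRBs}) entered probability through the work of Bidigare--Hanlon--Rockmore \cite{BHR}, Brown--Diaconis \cite{BrD} and Brown \cite{Brown}, who found the eigenvalues of their random walks. The basic example is the face monoid $\F_n$ of the braid arrangement, which acts on the orderings of a deck of $n$ cards. The walks that treat all cards alike are driven by elements of the invariant subalgebra $(\R\F_n)^{S_n}$. By a theorem of Bidigare \cite{Bidigare}, this algebra is anti-isomorphic to Solomon's descent algebra \cite{Solomon}.

Commins--Steinberg \cite{CS} recently developed the representation theory of the invariant subalgebra for a finite group acting on an LRB. Among other things, they identify its semisimple quotient and describe the eigenspaces of generalized random-to-top operators. We take up the question that first motivated the subject: how long do these walks take to mix? The operators are far from normal, and the usual eigenvalue bounds do not give the answer in total variation, even for the riffle shuffle.

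\subsubsection{The cutoff phenomenon}
Several of the best known examples of cutoff lie in the descent algebra, up to time reversal. Random-to-top has cutoff at $n\log n$ \cite{AD,DFP}, and the riffle shuffle has cutoff at $\frac32\log_2n$ \cite{BaD}. Lalley \cite{Lalley} studied biased riffle shuffles, and Sellke \cite{Sellke} proved that they have cutoff and found its location.

The closest earlier result is due to Sellke--Shi--Wang \cite{SSW}. They prove cutoff at a constant multiple of $\log n$ when the number of piles is fixed and the pile proportions converge in distribution to a nondegenerate limit. They also allow certain time-inhomogeneous sequences, which we do not consider. For separation distance, Nestoridi \cite{Nestoridi} gave sufficient conditions for cutoff of symmetric hyperplane walks. To our knowledge, no criterion for total variation cutoff covering the whole algebra was known.

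\subsection{Summary}
Let $n\geq3$. For a composition $\alpha$ of $n$, let $u_\alpha\in(\R\F_n)^{S_n}$ be the average of the faces of type $\alpha$. It deals the cards uniformly at random into piles of sizes $\alpha_1,\alpha_2,\ldots$, keeps their order within each pile, and stacks the piles. A \textbf{shuffle} is a convex combination
\[x=\sum_\alpha w(\alpha)u_\alpha\qquad\text{with } w((n))<1.\]
Write $\tv(t)$ and $\sep(t)$ for the total variation and separation distances from the uniform distribution after $t$ steps. Let $\tmix(\varepsilon)$ and $\tsep(\varepsilon)$ be the first times at which they are at most $\varepsilon$. A sequence of shuffles has \textbf{total variation cutoff} if $\tmix(1/2)\to\infty$ and $\tmix(\varepsilon)/\tmix(1/2)\to1$ for all $\varepsilon\in(0,1)$. \textbf{Separation cutoff} is defined in the same way.

\subsubsection{Goals}
We answer the following questions.
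\begin{enumerate}
\item[(1)] What is the mixing time of an arbitrary shuffle?
\item[(2)] Which sequences of shuffles have cutoff?
\item[(3)] How much of this is seen by the simple modules of $(\R\F_n)^{S_n}$?
\end{enumerate}

\subsubsection{Summary of answers to question (1)}
For real $r\geq2$, put
\[\rho_r(\alpha)=\sum_i(\alpha_i/n)^r,\qquad p(\alpha)=\max_i\alpha_i/n,\qquad \xi_r=-\log\rho_r,\qquad\xi_\infty=-\log p.\]
Regard $\xi_r$ and $\xi_\infty$ as random variables by drawing $\alpha$ from $w$, and set $\psi(r)=\E\xi_r$ and $\psi_\infty=\E\xi_\infty$. The function $\psi$ is continuous and strictly increasing, and $\rho_4\leq\rho_2^2\leq\rho_3$. Hence there is a unique $\theta\in[3,4]$ with $\psi(\theta)=2\psi(2)$. Define
\begin{equation}\label{eq:T}
T(x)=\log n\cdot\max\left\{\frac{3+\theta}{4\psi(2)},\frac1{\psi_\infty}\right\},\qquad
V(x)=\frac{\log n}{\psi(2)}\left(\Var\xi_2+\Var\xi_\theta+\Var\xi_\infty\right).
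\end{equation}

\begin{maintheorem}[Section~\ref{sec:A}]\label{thm:A}
For each $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that, for all $n\geq3$ and every shuffle $x$ of $n$ cards,
\[\left|\tmix(\varepsilon)-T(x)\right|\leq C_\varepsilon\left(1+\frac{\sqrt{V(x)}+\log\log n}{\psi(2)}\right).\]
\end{maintheorem}

The expression $T(x)$ was discovered by Sellke \cite{Sellke} for biased riffle shuffles and extended in \cite{SSW} to random pile proportions. What is new in Theorem~\ref{thm:A} is that it holds uniformly over the entire descent algebra, with an error term. It covers riffle shuffles, random-to-top, shuffles with unboundedly many piles, and all mixtures of these with weights depending on $n$.

\subsubsection{Summary of answers to questions (2) and (3)}

\begin{maintheorem}[Section~\ref{sec:B}]\label{thm:B}
For each $n$, let $x_n$ be a shuffle of $n$ cards. The following are equivalent:
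\begin{enumerate}
\item[(i)] The sequence $(x_n)$ has total variation cutoff.
\item[(ii)] The sequence $(x_n)$ has separation cutoff.
\item[(iii)] $\E[\xi_2^2]=o(\log n\cdot\E\xi_2)$.
\end{enumerate}
When they hold, $\tmix(\varepsilon)\sim T(x_n)$ and $\tsep(\varepsilon)\sim2\log n/\psi(2)$ for every $\varepsilon\in(0,1)$.
\end{maintheorem}

For instance, \textit{every} sequence of shuffles using at most $n^{o(1)}$ piles has cutoff. The answer to question (3) is that the radical plays no role to first order.

\begin{maincorollary}[Section~\ref{sec:apps}]\label{cor:C}
Suppose that $x_n$ and $x_n'$ are shuffles whose difference lies in the radical of $(\R\F_n)^{S_n}$. Then $(x_n)$ has cutoff if and only if $(x_n')$ does, and in that case their mixing times are asymptotically equal.
\end{maincorollary}

\subsubsection{Outline of paper}
Section~\ref{sec:background} expresses the law of the deck in terms of a random composition. Section~\ref{sec:labels} studies products of the elements $u_\alpha$ and groups the steps of a shuffle into regular batches.

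Section~\ref{sec:upper} proves the upper bound. As in \cite{Lalley,Sellke,SSW}, we estimate a second moment through the ties shared by two independent copies. The new step is to use multiplication on both sides. We freeze the type $\beta$ of almost the entire product and consider $u_\alpha u_\beta u_\gamma$. The left factor moves the ties of $\beta$ by a random walk, and the right factor thins them. This reduces mixing to a deterministic condition on $\beta$.

Section~\ref{sec:lower} proves the lower bound. It uses the idea, also from \cite{Lalley,Sellke,SSW}, of counting ascents in ``cold spots'' of the deck. Theorem~\ref{thm:A} is assembled in Section~\ref{sec:A}. Section~\ref{sec:cutoff} proves Theorem~\ref{thm:B} and Corollary~\ref{cor:C} and gives examples. We do not treat descent algebras of other Coxeter types.

\section{Background: the face monoid and its shuffles}\label{sec:background}

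Throughout the paper, $L=\log n$ and $(n)_r=n(n-1)\cdots(n-r+1)$. The inequalities $p^r\leq\rho_r\leq p^{r-1}$ and $\rho_2\geq1/n$ give
\begin{equation}\label{eq:compare}
0\leq\xi_2\leq L,\qquad \tfrac12\xi_2\leq\xi_\infty\leq\xi_2,\qquad 0\leq\xi_\theta\leq4\xi_2.
\end{equation}
In particular, $\frac32L/\psi(2)\leq T(x)\leq2L/\psi(2)$.

\subsection{Faces and ties}
A \textbf{face} is an ordered partition $(B_1,\ldots,B_m)$ of $\{1,\ldots,n\}$ into nonempty blocks, and its \textbf{type} is $(|B_1|,\ldots,|B_m|)$. The product of $(B_i)$ and $(C_j)$ lists the nonempty sets $B_i\cap C_j$ in lexicographic order. A \textbf{chamber}, or \textbf{deck}, is a face whose blocks are singletons; we write it as $c=(c_1,\ldots,c_n)$. Let $U$ be the uniform distribution on decks. By symmetry, we may start every walk at $c^0=(1,\ldots,n)$.

For a convex combination $y$ of the $u_\alpha$, put $D(y)=\|yc^0-U\|_{\mathrm{TV}}$. Thus $D$ is convex and $\tv(t)=D(x^t)$. A random face with $S_n$-invariant law is uniform given its type. Hence $u_{\gamma^1}\cdots u_{\gamma^k}=\E u_\beta$, where $\beta$ is the type of the product of independent uniform faces of types $\gamma^1,\ldots,\gamma^k$.

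A composition $\beta$ cuts the positions $1,\ldots,n$ into consecutive blocks. We call $j$ a \textbf{tie} of $\beta$ if $j$ and $j+1$ lie in the same block, and write $\Tie(\beta)$ for the set of ties. With $\beta!=\prod_i\beta_i!$, the density of $u_\beta c^0$ with respect to $U$ is
\begin{equation}\label{eq:density}
f_\beta(c)=\beta!\cdot\mathbf 1\{c_j<c_{j+1}\text{ for all }j\in\Tie(\beta)\}.
\end{equation}
The next lemma is a form of an estimate used in \cite{Sellke}.

\begin{lemma}\label{lem:inner}
If all parts of $\sigma$ and $\sigma'$ are at most $A$, then $\E_U[f_\sigma f_{\sigma'}]\leq A^{|\Tie(\sigma)\cap\Tie(\sigma')|}$.
\end{lemma}
\begin{proof}
The left side is $\sigma!\,\sigma'!/\sigma''!$, where $\Tie(\sigma'')=\Tie(\sigma)\cup\Tie(\sigma')$. Let $r_\sigma(j)$ be the rank of position $j$ within its block, so that $\sigma!=\prod_jr_\sigma(j)$. Since $r_{\sigma''}\geq\max(r_\sigma,r_{\sigma'})$, the ratio is at most $\prod_j\min(r_\sigma(j),r_{\sigma'}(j))$. A factor exceeds $1$ only if $j-1$ is a common tie.
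\end{proof}

\begin{lemma}\label{lem:coarsen}
If $\alpha'$ is obtained from $\alpha$ by merging consecutive parts, then $D(u_\alpha y)\leq D(u_{\alpha'}y)$.
\end{lemma}
\begin{proof}
To apply $u_\alpha$ to a deck, apply $u_{\alpha'}$ and then deal each pile into subpiles. The second stage is a random permutation of positions, independent of the deck. It preserves $U$, so it cannot increase the distance to $U$.
\end{proof}

\subsection{Separation and increasing runs}
By definition, $\sep(t)$ is $1$ minus the minimum of the density of $x^tc^0$. Evaluating \eqref{eq:density} at the decreasing deck gives the known formula (cf.~\cite{AtD,Nestoridi})
\begin{equation}\label{eq:sep}
\tv(t)\leq\sep(t)=\PP(\text{the product of the first $t$ faces is not a chamber}).
\end{equation}
Two given cards share a block of a uniform face of type $\alpha$ with probability
\[\lambda(\alpha)=\sum_i\frac{(\alpha_i)_2}{(n)_2}=\rho_2(\alpha)-\frac{1-\rho_2(\alpha)}{n-1}\leq\rho_2(\alpha).\]
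Let $\alpha^1,\alpha^2,\ldots$ be the types of the steps, and put $\Xi_t=\sum_{i\leq t}\xi_2(\alpha^i)$. A union bound over pairs of cards gives
\begin{equation}\label{eq:union}
\sep(t)\leq\E\min\{1,n^2e^{-\Xi_t}\}.
\end{equation}

\begin{lemma}\label{lem:crude}
For each $\varepsilon$ there is $C'_\varepsilon$ such that $\tmix(\varepsilon)\leq\tsep(\varepsilon)\leq C'_\varepsilon L/\psi(2)$ for all shuffles.
\end{lemma}
\begin{proof}
By \eqref{eq:compare}, $\Var\xi_2\leq L\psi(2)$. If $t\psi(2)\geq CL$ with $C>4$, then Chebyshev's inequality gives $\PP(\Xi_t\leq CL/2)\leq4/C$. So $\sep(t)\leq4/C+3^{2-C/2}$ by \eqref{eq:union}. Take $C$ large, and use $\psi(2)\leq L$ to round $t$.
\end{proof}

Finally, let $\mathcal R$ be the set of decks with an increasing run of at least $L^2$ consecutive cards. Then $U(\mathcal R)\leq n/\lceil L^2\rceil!=o(1)$, while $u_\beta c^0$ is supported on $\mathcal R$ whenever $\beta$ has a part of size at least $L^2$.

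\section{Products of orbit sums}\label{sec:labels}

From here through Section~\ref{sec:A}, $n$ is large. The constants in $O(\cdot)$ are absolute, and $o(1)$ denotes a bound that depends only on $n$ and tends to zero.

\subsection{Words and labels}
Fix compositions $\gamma^1,\ldots,\gamma^k$ and independent uniform faces of these types. Let $\beta$ be the type of their product. A \textbf{word} of depth $d\leq k$ is a sequence $v=(v_1,\ldots,v_d)$, where $v_s$ indexes a part of $\gamma^s$. Its \textbf{length} is
\[|v|=n\prod_{s\leq d}\frac{\gamma^s_{v_s}}n.\]
For each $d$, tile $[0,n)$ by intervals $J_v=[y_v,y_v+|v|)$, taking the words of depth $d$ in lexicographic order. These tilings are nested.

Words of depth $k$ are called \textbf{labels}. Each card receives a label, whose $s$th digit is the index of its block in the $s$th face. Let $N_z$ be the number of cards with label $z$, so that $\E N_z=|z|$, and let $P_z=\sum_{z'<z}N_{z'}$. The parts of $\beta$ are the nonzero $N_z$, and the block of $z$ occupies positions $P_z+1,\ldots,P_z+N_z$.

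To record where ties are expected, we use the measure
\[m=\sum_{z\text{ a label}}|z|^2\delta_{y_z}.\]
For a word $v$ of depth $d$,
\begin{equation}\label{eq:mass}
m(J_v)=|v|^2R_d,\qquad\text{where } R_d=\prod_{s>d}\rho_2(\gamma^s).
\end{equation}

\subsection{Concentration}
A \textbf{box} is a set of labels defined by restricting each digit separately.

\begin{lemma}\label{lem:box}
Let $k$ be arbitrary. Let $N$ be the number of cards with label in a given box, and put $\mu=\E N$. Then
\[\PP\left(|N-\mu|\geq L^2(\sqrt\mu+L^2)\right)\leq2e^{-L^4/2},\qquad\PP(N\geq a)\leq(e\mu/a)^a\quad(a>\mu).\]
\end{lemma}
\begin{proof}
Let $N^{(s)}$ count the cards whose first $s$ digits are allowed, and let $q_s$ be the proportion of cards whose $s$th digit is allowed. Given the first $s-1$ faces, $N^{(s)}$ is hypergeometric. Hoeffding's comparison with the binomial law \cite[Theorem 4]{Hoeffding} says that the conditional expectation of $\zeta^{N^{(s)}}$ is at most $(1-q_s+q_s\zeta)^{N^{(s-1)}}$ for every $\zeta>0$. Iterating gives $\E\zeta^N\leq(1-\mu/n+\zeta\mu/n)^n$. So the Bernstein and Chernoff bounds for the binomial law apply to $N$.
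\end{proof}

\begin{lemma}\label{lem:typical}
Let $k\leq L$. With probability $1-o(1)$, all of the following hold.
\begin{enumerate}
\item[(a)] $N_z\leq2|z|+2L^4$ for every label $z$.
\item[(b)] $|(P_{z'}-P_z)-(y_{z'}-y_z)|\leq2L^3\left(\sqrt{y_{z'}-y_z}+L^2\right)$ for all labels $z\leq z'$.
\item[(c)] For every interval $I$, at most $m(I)+2L^3$ labels have $y_z\in I$ and $N_z\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are at most $n^k\leq e^{L^2}$ labels, and hence at most $e^{2L^2}$ lexicographic intervals of labels. Each such interval is a disjoint union of at most $2k$ boxes. Thus (a) and (b) follow from Lemma~\ref{lem:box} and a union bound.

For (c), let $Y$ be the number of labels in question and put $r=\lceil L^3\rceil$. The probability that $2r$ given cards receive prescribed labels is at most $(n^{2r}/(n)_{2r})^k\leq2$ times the product of the corresponding numbers $|z|/n$. Hence $r$ distinct labels all have $N_z\geq2$ with probability at most $2\prod(|z|^2/2)$. Summing gives $\E(Y)_r\leq2(m(I)/2)^r$, so $\PP(Y\geq m(I)+r)\leq2^{1-r}$. Take a union bound over lexicographic intervals.
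\end{proof}

\subsection{Regular sequences}\label{sec:regular}
Let $Q,\theta,b$ be real numbers with
\begin{equation}\label{eq:standing}
L^{300}\leq Q\leq n^{1/1000},\qquad3\leq\theta\leq4,\qquad\tfrac12\leq b\leq1.
\end{equation}
Define $\nu$ and $s_*$ by
\[n=Q^\nu,\qquad s_*=\max\{(3+\theta)/4,\ 1/b\}.\]
Note that $\nu\geq1000$ and $\frac32\leq s_*\leq2$.

\begin{definition}
A sequence $\gamma^1,\ldots,\gamma^k$ with $k\leq L$ is \textbf{regular} if, for all $0\leq d_0\leq d\leq k$, the products
\[\prod_{d_0<s\leq d}\rho_2(\gamma^s),\qquad\prod_{d_0<s\leq d}\rho_\theta(\gamma^s),\qquad\prod_{d_0<s\leq d}p(\gamma^s)\]
are within a factor $Q^{1/10}$ of $Q^{-(d-d_0)}$, $Q^{-2(d-d_0)}$ and $Q^{-b(d-d_0)}$, respectively.
\end{definition}

Consecutive subsequences of a regular sequence are regular. Each term has $p(\gamma^s)\leq Q^{-2/5}\leq L^{-120}$. The longest word of depth $d$ has length within a factor $Q^{1/10}$ of $Q^{\nu-bd}$.

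Now let $x$ be a shuffle, with $\theta$ as in \eqref{eq:T} and $b=\psi_\infty/\psi(2)$. Fix $\eta\in(0,1)$. Let $t_0$ be the least integer with
\begin{equation}\label{eq:t0}
t_0\psi(2)\geq100\sqrt{V(x)/\eta}+300\log L,
\end{equation}
and put $Q=e^{t_0\psi(2)}$. Then $T(x)=s_*\nu t_0$. Divide the steps into batches of $t_0$, and let $\gamma^s$ be the type of the product of the faces in the $s$th batch. The batches are independent and identically distributed, so
\begin{equation}\label{eq:batches}
x^{kt_0}=\E\left[u_{\gamma^1}\cdots u_{\gamma^k}\right].
\end{equation}

\begin{lemma}\label{lem:regular}
Assume $Q\leq n^{1/1000}$ and let $K=\lceil s_*\nu\rceil+5$. Then $\gamma^1,\ldots,\gamma^K$ is regular with probability at least $1-\eta/2-o(1)$.
\end{lemma}
\begin{proof}
We have $K\leq3\nu\leq L$ and $Kt_0\leq3L/\psi(2)$. Apply Kolmogorov's maximal inequality to the partial sums of $\xi_2$, $\xi_\theta$ and $\xi_\infty$ over the first $Kt_0$ steps. Outside an event of probability $4800V(x)/\log^2Q\leq\eta/2$, all three stay within $\frac1{40}\log Q$ of their means. Their means over one batch are $\log Q$, $2\log Q$ and $b\log Q$. So the required estimates hold, with $Q^{1/20}$ in place of $Q^{1/10}$, for the products of $\rho_2,\rho_\theta,p$ over the individual steps. Condition on such types for the steps.

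Consider one batch and its labels, which have depth $t_0$. The three products over its steps are $\sum(|z|/n)^2$, $\sum(|z|/n)^\theta$ and $\max|z|/n$, and each is at least $Q^{-3}$. Replacing $|z|$ by $N_z$ turns them into $\rho_2(\gamma^s)$, $\rho_\theta(\gamma^s)$ and $p(\gamma^s)$.

At most $\sqrt n$ labels have $|z|\geq\sqrt n$. By Lemma~\ref{lem:box}, they all satisfy $N_z=(1+O(n^{-1/5}))|z|$ with probability $1-O(1/n)$. Any other label has $\PP(N_z\geq6\sqrt n)\leq|z|2^{-\sqrt n}$, and these bounds sum to at most $n2^{-\sqrt n}$. So with probability $1-O(1/n)$, the other labels contribute at most $6n^{-1/2}$ to each quantity, before or after the replacement.

The replacement therefore changes each quantity by a factor $1+O(n^{-1/5})$. Over at most $L$ batches, the total change is less than a factor $Q^{1/20}$.
\end{proof}

\section{The upper bound}\label{sec:upper}

Throughout this section we assume \eqref{eq:standing} and put $A=L^{21}$. For an integer $1\leq\ell\leq\sqrt n$, an \textbf{$\ell$-grid} is a family $I_1,\ldots,I_\ell$ of $\ell$ consecutive half-open intervals in $\R$, each of length $\ell$.

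\begin{definition}
A composition $\beta$ is \textbf{diffuse} if all its parts are at most $A$ and
\[\sum_{i=1}^\ell|\Tie(\beta)\cap I_i|^2\leq A\ell\qquad\text{for every $\ell$ and every $\ell$-grid.}\]
\end{definition}

The shape of a grid reflects the fact that a random walk spreads over a distance $\ell$ in $\ell^2$ steps.

\subsection{Diffuse compositions are nearly mixed}

\begin{lemma}\label{lem:walk}
Let $\beta$ be diffuse and $\Gamma=\Tie(\beta)$. Let $\frac14\leq q\leq\frac34$, and let $Z_1<Z_2<\cdots$ be the positive integers obtained by keeping each one independently with probability $q$. Let $(Z'_j)$ be an independent copy, and put $Y=\#\{j:Z_j\in\Gamma,\ Z'_j\in\Gamma\}$. Then $\E\exp(Y/4A^2)\leq2$.
\end{lemma}
\begin{proof}
The sequence $(Z_j)$ is a random walk with geometric steps. Put
\[\kappa=\max_{y\in\mathbb Z_{\geq0}}\ \sum_{j\geq1}\PP(y+Z_j\in\Gamma)^2.\]
Only $j\leq n$ contribute. We have $\PP(Z_j=i)=\frac ji\PP(\mathrm{Bin}(i,q)=j)=O(j^{-1/2})$. Bernstein's inequality for geometric variables gives $\PP(|Z_j-j/q|>L^2\sqrt j)\leq n^{-2}$. Hence
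\[\PP(y+Z_j\in\Gamma)\leq O(j^{-1/2})\left|\Gamma\cap\left[y+j/q-L^2\sqrt j,\ y+j/q+L^2\sqrt j\right]\right|+n^{-2}.\]

Let $\ell\leq\sqrt n$ be a power of $2$, and consider the $j$ with $\ell^2\leq j<4\ell^2$. Tile $\R$ by half-open intervals $I_i$ of length $\ell$ and put $g_i=|\Gamma\cap I_i|$. The points $y+j/q$ lie in at most $14\ell$ consecutive tiles, with at most $\ell$ points in each. If $y+j/q\in I_i$, the count above is at most $\sum_{|i'|\leq2L^2+1}g_{i+i'}$. By Minkowski's inequality and diffuseness, these $j$ contribute
\[O\left(\ell^{-2}\cdot\ell\cdot L^4\cdot A\ell\right)=O(L^4A).\]
There are $O(L)$ values of $\ell$, so $\kappa\leq A^2$.

We finish with Khas'minskii's argument \cite{Khasminskii}. By Cauchy--Schwarz, the expected number of future simultaneous visits to $\Gamma$ is at most $\kappa$ from any pair of starting points. The Markov property gives $\E\binom Yr\leq\kappa^r$ for all $r$. Therefore $\E(1+1/(2A^2))^Y\leq\sum_r2^{-r}=2$, and $1+1/(2A^2)\geq e^{1/(4A^2)}$.
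\end{proof}

\begin{prop}\label{prop:diffuse}
If $\beta$ is diffuse, $p(\alpha)\leq\frac12$ and $p(\gamma)\leq L^{-120}$, then $D(u_\alpha u_\beta u_\gamma)=o(1)$.
\end{prop}
\begin{proof}
Some partial sum $a$ of $\alpha$ lies in $[n/4,3n/4]$. By Lemma~\ref{lem:coarsen}, we may assume $\alpha=(a,n-a)$.

Let $F_\alpha,F_\beta,F_\gamma$ be independent uniform faces of the indicated types. Let $\sigma$ be the type of $F_\alpha F_\beta$ and $\tau$ the type of $F_\alpha F_\beta F_\gamma$, so that $\Tie(\tau)\subseteq\Tie(\sigma)$. Primes will denote an independent copy. The deck has density $\E f_\tau$, so Cauchy--Schwarz and Lemma~\ref{lem:inner} give
\begin{equation}\label{eq:chi}
1+4D(u_\alpha u_\beta u_\gamma)^2\leq\E A^{|\Tie(\tau)\cap\Tie(\tau')|}.
\end{equation}
Put $X=|\Tie(\sigma)\cap\Tie(\sigma')|$ and $\Gamma=\Tie(\beta)$.

\textit{The right factor.} Four $\lfloor\sqrt n\rfloor$-grids cover all positions, so $|\Gamma|\leq4\sqrt{An}$ by Cauchy--Schwarz. Thus at most $2|\Gamma|\leq n/2$ cards lie in nonsingleton blocks of $F_\beta$.

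Condition on $F_\alpha$, $F_\beta$ and the primed copy. Select the blocks of $F_\alpha F_\beta$ whose positions contain a common tie of $\sigma$ and $\sigma'$. Together they hold at most $\min(AX,n/2)$ cards. Reveal, one card at a time, the blocks of $F_\gamma$ containing these cards. Call a card a \textit{repeat} if it shares its $F_\gamma$-block with an earlier card of the same selected block. Each card is a repeat with conditional probability at most $2Ap(\gamma)$.

The number of ties of $\tau$ inside a selected block equals its number of repeats, and every common tie of $\tau$ and $\tau'$ lies inside a selected block. So the right side of \eqref{eq:chi} is at most
\[\E\left(1+2A^2p(\gamma)\right)^{AX}\leq\E e^{\zeta X},\qquad\text{where }\zeta=2A^3L^{-120}.\]

\textit{The left factor.} The law of $\sigma$ is unchanged if we fix $F_\beta$ to be the face whose blocks are consecutive intervals of cards. Write $X=X_1+X_2$, counting common ties in the two piles separately. The first pile is a uniform $a$-subset $Z_1<\cdots<Z_a$ of the cards, and $j<a$ can be a tie of $\sigma$ only if $Z_j\in\Gamma$.

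This subset is the random set of Lemma~\ref{lem:walk}, with $q=a/n$, conditioned to have exactly $a$ points in $\{1,\ldots,n\}$. That event has probability at least $1/(n+1)$, since $a$ is a mode of $\mathrm{Bin}(n,a/n)$. Hence $\E e^{X_1/4A^2}\leq2(n+1)^2$, and the same holds for $X_2$. By Cauchy--Schwarz, $\E e^{X/8A^2}\leq2(n+1)^2$. Since $8A^2\zeta=16L^{-15}$, Jensen's inequality gives
\[\E e^{\zeta X}\leq\left(2(n+1)^2\right)^{16L^{-15}}=1+o(1).\qedhere\]
\end{proof}

\subsection{Long regular products are diffuse}

For real $a\geq1$, an \textbf{$a$-cell} is a word of length at most $a$ all of whose proper prefixes have length greater than $a$. If every label has length at most $a$, then the intervals of the $a$-cells tile $[0,n)$.

\begin{lemma}\label{lem:energy}
Let $\gamma^1,\ldots,\gamma^k$ be regular with $k\geq s_*\nu+3$. Then every label has length at most $1$, and every $\ell$-grid satisfies $\sum_im(I_i)^2\leq\ell$.
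\end{lemma}
\begin{proof}
The first claim holds because $|z|\leq Q^{\nu-bk+1/10}$ and $bs_*\geq1$.

For $y\in[0,n)$, let $d(y)$ be the depth of the $\ell$-cell containing $y$, and put $g(y)=\ell R_{d(y)}$. Set $g=0$ elsewhere. By \eqref{eq:mass}, $m(J_w)\leq\int_{J_w}g$ for each $\ell$-cell $w$. So $m(I_i)\leq\int_{I_i^+}g$, where $I_i^+$ is the $\ell$-neighborhood of $I_i$. By Cauchy--Schwarz,
\[\sum_im(I_i)^2\leq9\ell\int_{\bigcup_iI_i^+}g^2.\]
The $\ell^2$-cells meeting $\bigcup_iI_i^+$ have total length at most $5\ell^2$. It therefore suffices to show that the mean $\overline g_v$ of $g^2$ over each $\ell^2$-cell $v$ satisfies $45\ell^2\overline g_v\leq1$.

Let $v$ have depth $d_0$, so that $d(y)\geq d_0$ on $J_v$. If $y\in J_v$ and $d(y)=d>d_0$, then $y$ lies in a word $w$ of depth $d-1$ that extends $v$ and has $|w|>\ell$. The total length of such words is at most
\[\ell^{1-\theta}\sum_w|w|^\theta\leq\ell^{1-\theta}|v|^\theta\prod_{d_0<s<d}\rho_\theta(\gamma^s)\leq|v|\,\ell^{\theta-1}Q^{-2(d-1-d_0)+1/10}.\]
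When $d=d_0$, the last expression exceeds $|v|$. So in all cases it bounds the measure of $\{y\in J_v:d(y)=d\}$. On that set, $g^2\leq\ell^2Q^{-2(k-d)+1/5}$. Summing over $d$ gives
\[\ell^2\overline g_v\leq(k+1)\,\ell^{3+\theta}Q^{-2(k-1-d_0)+3/10}.\]

Write $\ell^2=n^c$ with $0\leq c\leq1$. If $d_0\geq1$, the prefix of $v$ of depth $d_0-1$ is longer than $n^c$. Regularity then gives $d_0-1\leq(1-c)\nu/b+\frac15$, and this also holds when $d_0=0$. Since
\[c\cdot\frac{3+\theta}4+(1-c)\cdot\frac1b\leq s_*,\]
we obtain $\ell^2\overline g_v\leq(k+1)Q^{2s_*\nu-2k+47/10}\leq(k+1)/Q\leq1/45$.
\end{proof}

\begin{lemma}\label{lem:isdiffuse}
Under the hypotheses of Lemma~\ref{lem:energy}, the type $\beta$ of the product is diffuse with probability $1-o(1)$.
\end{lemma}
\begin{proof}
Assume the conclusions of Lemma~\ref{lem:typical}. By (a), all parts of $\beta$ are at most $3L^4$.

Fix an $\ell$-grid that contains a tie. Let $z_0$ be the first label whose block has a tie in the grid, and let $z$ be any such label. Then $P_z-P_{z_0}\leq\ell^2+3L^4$, so (b) forces $\sqrt{y_z-y_{z_0}}=O(\ell+L^3)$. Applying (b) again gives
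\[y_z=P_z+a+O(L^6\ell),\qquad\text{where }a=y_{z_0}-P_{z_0}.\]
Consequently, if the block of $z$ has a tie in $I_i$, then $y_z$ lies in the interval
\[\widetilde I_i=\bigcup_{|j|\leq CL^6}(I_i+a+j\ell),\]
where $C$ is an absolute constant. By (c), $|\Tie(\beta)\cap I_i|\leq3L^4(m(\widetilde I_i)+2L^3)$.

For each $j$, the intervals $I_i+a+j\ell$ form an $\ell$-grid. Lemma~\ref{lem:energy} and Minkowski's inequality give $(\sum_im(\widetilde I_i)^2)^{1/2}=O(L^6\sqrt\ell)$. Hence $\sum_i|\Tie(\beta)\cap I_i|^2=O(L^{20}\ell)\leq A\ell$.
\end{proof}

\begin{thm}\label{thm:upper}
If $\gamma^1,\ldots,\gamma^K$ is regular and $K\geq s_*\nu+5$, then $D(u_{\gamma^1}\cdots u_{\gamma^K})=o(1)$.
\end{thm}
\begin{proof}
Write $u_{\gamma^2}\cdots u_{\gamma^{K-1}}=\E u_\beta$. By Lemma~\ref{lem:isdiffuse}, $\beta$ is diffuse with probability $1-o(1)$. Apply Proposition~\ref{prop:diffuse} to $u_{\gamma^1}u_\beta u_{\gamma^K}$ and use the convexity of $D$.
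\end{proof}

\section{The lower bound}\label{sec:lower}

We continue to assume \eqref{eq:standing}. The types of the batches are random, so we need a single test that works for all regular sequences.

\subsection{Weighted ascent counts}
For positive weights $\omega=(\omega_1,\ldots,\omega_{n-1})$ with Euclidean norm $\|\omega\|$, put
\[S_\omega(c)=\sum_j\omega_j\left(\mathbf 1\{c_j<c_{j+1}\}-\tfrac12\right).\]

\begin{lemma}\label{lem:ascents}
Suppose that $|\log\omega_{j+1}-\log\omega_j|\leq1/H$ for all $j$, and that all parts of $\beta$ are at most $H/20$. If $c$ has law $u_\beta c^0$, then
\[\E S_\omega\geq\frac18\sum_{j\in\Tie(\beta)}\omega_j.\]
Moreover, each one-sided deviation of $S_\omega$ from its mean by $\zeta\|\omega\|$ has probability at most $e^{-\zeta^2/2}$.
\end{lemma}
\begin{proof}
The deck has the relative order of $n$ independent uniform variables that have been sorted within each block. Each tie contributes $\omega_j/2$ to the mean. A boundary $j$ between blocks of sizes $a$ and $a'$ is an ascent with probability $\binom{a+a'}a^{-1}$. With $\varphi(a)=\frac12-\frac1{a+1}$, we have
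\[\frac12-\binom{a+a'}a^{-1}\leq\varphi(a)+\varphi(a').\]
Indeed, equality holds if $a=1$ or $a'=1$. The cases $(2,2)$, $(2,3)$ and $(2,4)$ read $\frac13\leq\frac13$, $\frac25\leq\frac5{12}$ and $\frac{13}{30}\leq\frac{14}{30}$. Up to symmetry, the right side is at least $\frac12$ in all other cases.

Charge the loss at each boundary to its two blocks according to this inequality. Singletons are charged nothing. Suppose a block has size $a\geq2$ and mean weight $\overline\omega$ on its ties. Its boundaries have weight at most $1.1\,\overline\omega$, so its net contribution is at least
\[(a-1)\,\overline\omega\left(\frac12-\frac{1.1}{a+1}\right)\geq\frac{(a-1)\,\overline\omega}8.\]

For the last claim we use McDiarmid's inequality \cite{McDiarmid}. It bounds the probability of a one-sided deviation $t$ by $\exp(-2t^2/\sum c_i^2)$, for a function of independent variables that changes by at most $c_i$ when the $i$th variable changes. Here the variables are the blocks, and $c_i$ is the sum of the weights at the boundaries of the $i$th block. Thus $\sum c_i^2\leq4\|\omega\|^2$.
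\end{proof}

\subsection{A common test for all regular sequences}

\begin{thm}\label{thm:lower}
Let $1\leq k\leq s_*\nu-9$. There is a set $\mathcal A$ of decks, depending only on $n,Q,\theta,b,k$, with $U(\mathcal A)=o(1)$, such that $u_{\gamma^1}\cdots u_{\gamma^k}c^0$ gives $\mathcal A$ probability $1-o(1)$ for every regular sequence $\gamma^1,\ldots,\gamma^k$.
\end{thm}
\begin{proof}
Suppose first that $bk\leq\nu-\frac12$. The longest label has length at least $Q^{2/5}\geq L^{120}$. By Lemma~\ref{lem:box}, it is received by at least $L^2$ cards with probability $1-o(1)$. So $\mathcal A=\mathcal R$ works.

Now suppose that $bk>\nu-\frac12$. Then $\nu/b<k+1<s_*\nu$, so $s_*=(3+\theta)/4$. Every label has $|z|\leq Q^{3/5}$.

\textit{Step 1: choosing the cold spots.} Call a part of $\gamma^s$ \textit{big} if it has size at least $nQ^{-2}$. There are at most $Q^2$ big parts. The other parts contribute at most $Q^{-2(\theta-1)}\leq Q^{-4}$ to $\rho_\theta(\gamma^s)$. So the contribution $\rho'_s$ of the big parts is at least $(1-1/Q)\rho_\theta(\gamma^s)$, and
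\[\prod_{s\leq d}\rho'_s\geq\tfrac12Q^{-2d-1/10}\qquad(d\leq k).\]

Choose a random label with independent digits, taking the big part $i$ of $\gamma^s$ with probability $(\gamma^s_i/n)^\theta/\rho'_s$. Exactly one of its prefixes is a $\sqrt n$-cell. For some $d$, that prefix has depth $d$ with probability at least $1/k$. Let $\mathcal W$ be the set of $\sqrt n$-cells of depth $d$ whose digits are all big, and put $r=|\mathcal W|$. Each $v\in\mathcal W$ has $Q^{-2}\sqrt n\leq|v|\leq\sqrt n$, and
\[rn^{-\theta/2}\geq\sum_{v\in\mathcal W}(|v|/n)^\theta\geq\frac{Q^{-2d-1/10}}{2k}.\]
Put $M=\sum_{v\in\mathcal W}m(J_v)$. By \eqref{eq:mass}, $M\geq rnQ^{-4-(k-d)-1/10}$. Combining the two estimates gives
\begin{equation}\label{eq:signal}
\frac{M^2}{r\sqrt n}\geq n^{(3+\theta)/2}Q^{-2k-9}=Q^{2s_*\nu-2k-9}\geq Q^9.
\end{equation}
In particular, $M\geq n^{1/4}$.

\textit{Step 2: counting their ties.} Let $\mathcal Z$ be the set of labels extending a word of $\mathcal W$, and put $W=\sum_{z\in\mathcal Z}\binom{N_z}2$. Two given cards both receive $z$ with probability $\pi(z)=\prod_s(\gamma^s_{z_s})_2/(n)_2$. For a big part, $(\gamma^s_i)_2/(n)_2=(1+O(Q^2/n))(\gamma^s_i/n)^2$. Likewise $\lambda(\gamma^s)=(1+O(Q^2/n))\rho_2(\gamma^s)$. Hence $\E W=(1+o(1))M/2$.

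Two disjoint pairs of cards receive $z$ and $z'$, respectively, with probability at most
\[\left((n)_2^2/(n)_4\right)^k\pi(z)\pi(z')=(1+O(k/n))\,\pi(z)\pi(z').\]
Three given cards all receive $z$ with probability at most $(|z|/n)^3$, and $\sum_{z\in\mathcal Z}|z|^3\leq QM$. Therefore
\[\Var W=O\left(QM+kM^2/n\right)=o(M^2).\]

So with probability $1-o(1)$, we have $W\geq M/4$ and the conclusions of Lemma~\ref{lem:typical} hold. On this event every $N_z$ is at most $Q$, so the blocks of $\mathcal Z$ contain at least $2W/Q\geq M/(2Q)$ ties. By Lemma~\ref{lem:typical}(b), applied with the first label, these ties lie within distance $H=L^4\sqrt n$ of the set $Y=\{y_v:v\in\mathcal W\}$.

\textit{Step 3: the test.} Put $\omega_j=\exp(-\operatorname{dist}(j,Y)/H)$, so that $\|\omega\|^2\leq2rH$. On the event of Step 2, Lemma~\ref{lem:ascents} and \eqref{eq:signal} give
\[\E[S_\omega\mid\beta]\geq\frac M{16eQ}\geq2Q^2\|\omega\|.\]
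By the deviation bound in Lemma~\ref{lem:ascents}, $S_\omega\geq Q^2\|\omega\|$ with probability $1-o(1)$.

The set $Y$ is determined by $d$ together with the starting positions and sizes of the big parts of $\gamma^1,\ldots,\gamma^k$. So at most $k(n+1)^{2kQ^2}\leq e^{Q^3}$ weight vectors $\omega$ arise from regular sequences. Let $\mathcal A$ be the set of decks with $S_\omega\geq Q^2\|\omega\|$ for at least one of them. Under $U$, each $S_\omega$ has mean zero. Lemma~\ref{lem:ascents} with $\beta=(1,\ldots,1)$ gives $U(\mathcal A)\leq e^{Q^3-Q^4/2}=o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Put $\eta=\min(\varepsilon,1-\varepsilon)$ and define $t_0$ and $Q$ as in Section~\ref{sec:regular}. By \eqref{eq:t0},
\[t_0\leq1+\frac{100\sqrt{V(x)/\eta}+300\log\log n}{\psi(2)}.\]
It suffices to show that $|\tmix(\varepsilon)-T(x)|$ is at most $t_0$ times a constant depending on $\varepsilon$.

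Suppose that $Q>n^{1/1000}$, or that $n$ is below a threshold depending on $\varepsilon$. Then $L/\psi(2)$ is at most such a constant times $t_0$. The claim follows from Lemma~\ref{lem:crude} and the bound $T(x)\leq2L/\psi(2)$.

Otherwise \eqref{eq:standing} holds and $n$ is large. With $K=\lceil s_*\nu\rceil+5$, Lemma~\ref{lem:regular}, Theorem~\ref{thm:upper} and \eqref{eq:batches} give
\[\tv(Kt_0)\leq\eta/2+o(1)\leq\varepsilon.\]
With $k=\lfloor s_*\nu\rfloor-9$, Lemma~\ref{lem:regular}, Theorem~\ref{thm:lower} and \eqref{eq:batches} give
\[\tv(kt_0)\geq1-\eta/2-o(1)>\varepsilon.\]
Since $\tv$ is nonincreasing and $T(x)=s_*\nu t_0$, we conclude that
\[T(x)-10t_0\leq\tmix(\varepsilon)\leq T(x)+6t_0.\qed\]

\section{Cutoff and applications}\label{sec:cutoff}

Throughout this section, $x_n$ is a shuffle of $n$ cards and $a_n=L/\psi(2)$. Asymptotic notation now refers to this sequence.

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:B}

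((iii) $\Longrightarrow$ (i)): We have $\psi(2)^2\leq\E[\xi_2^2]=o(L\psi(2))$, so $a_n\to\infty$. By \eqref{eq:compare}, $V(x_n)\leq18a_n\E[\xi_2^2]=o(L^2)$. The error in Theorem~\ref{thm:A} is therefore $o(a_n)$, whereas $T(x_n)\geq\frac32a_n$.

\medskip
((iii) $\Longrightarrow$ (ii)): Fix $c>0$ and let $t=\lfloor ca_n\rfloor$. By Chebyshev's inequality, $\Xi_t/L\to c$ in probability. If $c>2$, then $\sep(t)\to0$ by \eqref{eq:union}.

Let $c<2$. With probability tending to $1$, no step has $\xi_2>L/2$, because $4t\E[\xi_2^2]/L^2\to0$. For such steps,
\[\frac\lambda{\rho_2}=1-\frac{e^{\xi_2}-1}{n-1}\geq1-\frac{\xi_2\sqrt n}{n-1}.\]
Hence $\Pi=\prod_{i\leq t}\lambda(\alpha^i)$ equals $n^{-c+o(1)}$ with probability tending to $1$. Condition on such types. The number $W$ of pairs of cards sharing a block of the product has mean $M=\binom n2\Pi\to\infty$. We bound its second moment one step at a time.

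For a step of type $\alpha$, write $\lambda=\lambda(\alpha)$. Three given cards share a block with probability at most $\lambda\cdot(\max_i\alpha_i-2)_+/(n-2)\leq\lambda^{3/2}$. Given that one pair lies in block $i$, a disjoint pair shares a block with probability
\[\lambda+\frac{\lambda(4n-6)-(4\alpha_i-6)}{(n-2)(n-3)}.\]
The mean of $\alpha_i$ under the weights $(\alpha_i)_2$ is at least its mean under the weights $\alpha_i$, which is $1+(n-1)\lambda$. So two disjoint pairs each share a block with probability at most
\[\lambda^2\left(1+\frac{2(1/\lambda-1)}{(n-2)(n-3)}\right).\]
Multiplying over the steps and using $\sum_i(1/\lambda(\alpha^i)-1)\leq1/\Pi$, we get
\[\E W^2\leq M+O(M^{3/2})+M^2e^{O(1/M)}=(1+o(1))M^2.\]
Thus $W>0$ with probability tending to $1$, and $\sep(t)\to1$ by \eqref{eq:sep}.

\medskip
((i) or (ii) $\Longrightarrow$ (iii)): Either form of cutoff forces $a_n\to\infty$, by Lemma~\ref{lem:crude}. Suppose that (iii) fails. Pass to a subsequence on which $\E[\xi_2^2]\geq2\delta L\psi(2)$ for a fixed $\delta>0$. Since
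\[\E[\xi_2^2]\leq\delta L\psi(2)+L^2\,\PP(\xi_2>\delta L),\]
we have $\PP(\xi_2>\delta L)\geq\delta/a_n$.

At time $t=\lfloor a_n/20\rfloor$, Markov's inequality gives $\Xi_t\leq L/2$ with probability at least $9/10$. On that event the longest label has length at least $ne^{-\Xi_t}\geq\sqrt n$, by \eqref{eq:compare}. By Lemma~\ref{lem:box}, the deck lies in $\mathcal R$ with probability at least $9/10-o(1)$. So for large $n$,
\[\tsep(1/2)\geq\tmix(1/2)>a_n/20.\]

At time $t=\lfloor a_n/40\rfloor$, the number of steps with $\xi_2>\delta L$ dominates a binomial variable that converges in law to a Poisson variable of mean $\delta/40$. It is therefore at least $3/\delta$ with probability at least $2\eta$, for some fixed $\eta>0$. On that event $\Xi_t\geq3L$, so $\sep(t)\leq1-2\eta+1/n$ by \eqref{eq:union}. Hence, for large $n$,
\[\tmix(1-\eta)\leq\tsep(1-\eta)\leq a_n/40.\]
This contradicts cutoff in either distance.\qed

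\subsection{The semisimple quotient}\label{sec:apps}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The radical of $(\R\F_n)^{S_n}$ is the kernel of the support map, which forgets the order of the blocks of a face \cite[Proposition 4.1]{CS}. This map sends $u_\alpha$ to the average of the set partitions with block sizes $\alpha$. These averages are linearly independent for distinct multisets of sizes. So two shuffles agree modulo the radical exactly when their multisets of pile sizes have the same law. Condition (iii) and the quantities $T$, $V$ and $\psi(2)$ depend only on that law. Apply Theorem~\ref{thm:B}.
\end{proof}

\begin{cor}\label{cor:piles}
Suppose that there are $\varepsilon_n\to0$ such that every step of $x_n$ has a pile of at least $n^{1-\varepsilon_n}$ cards. Then $(x_n)$ has cutoff. A sequence of single orbit averages $x_n=u_{\alpha(n)}$ has cutoff if and only if the largest part of $\alpha(n)$ is $n^{1-o(1)}$.
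\end{cor}
\begin{proof}
In the first case $\xi_2\leq2\varepsilon_nL$ by \eqref{eq:compare}, which gives (iii). In the second, (iii) says that $\xi_2=o(L)$, or equivalently that $\xi_\infty=o(L)$.
\end{proof}

\subsection{Examples}

\begin{example}[Biased riffle shuffles]
Fix a probability vector $\mathbf p$ with finitely many entries, at least two of them positive. The inverse $\mathbf p$-riffle shuffle has multinomial type, and inversion does not change the distance to $U$. The variables $\xi_r$ for $2\leq r\leq4$, and $\xi_\infty$, are uniformly Lipschitz functions of the pile proportions. Hence $V=O(L/n)$, and $\psi(r)$ and $\psi_\infty$ are within $O(n^{-1/2})$ of $-\log\sum_ip_i^r$ and $-\log\max_ip_i$. The same error applies to $\theta$, since the first of these has derivative in $r$ bounded away from zero. Theorem~\ref{thm:A} gives
\[\tmix(\varepsilon)=C_{\mathbf p}\log n+O_{\mathbf p,\varepsilon}(\log\log n),\]
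where $C_{\mathbf p}$ is the constant of \cite{Sellke}. For $\mathbf p=(\frac12,\frac12)$ we have $\theta=3$ and recover $\frac32\log_2n$. In that case the error is known to be $O(1)$ \cite{BaD}, so the term $\log\log n$ is not always needed.
\end{example}

\begin{example}[Between random-to-top and the riffle]
Fix $c\geq0$. At each step, perform an inverse riffle with probability $c/n$, and otherwise move a random card to the top. Put $g=c\log2$. Then $n\psi(r)\to r+(r-1)g$ and $n\psi_\infty\to1+g$, so $\theta\to(4+3g)/(1+g)$. By Corollary~\ref{cor:piles} there is cutoff, at time
\[\frac{n\log n}{1+g}\cdot\max\left\{1,\ \frac{7+6g}{8+4g}\right\}.\]
For $g<\frac12$, the last obstruction to mixing is a long increasing run. For $g>\frac12$, it is an excess of ascents in the cold spots.
\end{example}

\begin{example}[Failure of cutoff]
At each step, randomize the whole deck with probability $1/(n\log n)$, and otherwise move a random card to the top. This is a version of Pak's example; see \cite[Chapter 18]{LP}. Here $\psi(2)\sim3/n$ and $\E[\xi_2^2]\sim L/n$, so (iii) fails and there is no cutoff. The proof of Theorem~\ref{thm:B} shows that rare steps with $\xi_2$ of order $\log n$ are the only way for cutoff to fail in the descent algebra when the mixing time tends to infinity.
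\end{example}

\end{document}
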